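\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\co}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}

\title[Bounds for the solutions of $S$-unit equations]{A short proof of Gy\H ory's bound\\ for the solutions of $S$-unit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Gy\H ory's 2019 bound for the solutions of $S$-unit equations, with slightly smaller constants, from the Matveev--Yu estimate for logarithmic forms and the classical theorems of Dirichlet and Minkowski alone.
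\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Many effective results on Diophantine equations rest on height bounds for the solutions of the $S$-unit equation
\begin{equation}\label{eq:1a}
\alpha x+\beta y=1\quad\text{in } x,y\in\co_S^\ast;\tag{1.a}
\end{equation}
see the book \cite{EG}. Here $K$ is a number field, $\alpha,\beta\in K^\ast$, and $\co_S^\ast$ is the group of $S$-units for a finite set $S$ of places of $K$ which includes all infinite places. Explicit bounds go back to Gy\H ory \cite{Gy79}, who used Baker's method. They were sharpened by Bugeaud and Gy\H ory \cite{BG} and by Gy\H ory and Yu \cite{GY}, among others. Le Fourn \cite{LF} then discovered that the largest norm of a prime ideal in $S$, a factor in these bounds, can be traded for the third largest. Gy\H ory \cite{Gy19} joined this saving to a merely exponential dependence on $|S|$, and applied the result to decomposable form equations. His bound is Theorem \ref{thm:A} below; for later developments see Gy\H ory and Le Fourn \cite{GLF}.

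The proof in \cite{Gy19} draws on several substantial results besides the estimates of Matveev \cite{Mat} and Yu \cite{Yu} for logarithmic forms. One is an approximation theorem for arbitrary finitely generated groups \cite[Theorem 4.2.1]{EG}, which needs its own results from the geometry of numbers. Another is the reduction lemma \cite[Lemma 3]{GY}, whose constant comes from a lower bound of Loher and Masser \cite{LM} for products of heights. A fundamental system of small units \cite{BG} and Friedman's lower bound for regulators \cite{Fr} are also used.

In this paper we prove Theorem \ref{thm:A} without any of these. We quote the Matveev--Yu estimate, use Dirichlet's unit theorem and Minkowski's theorem on successive minima, and prove everything else.

\section{Bounds for the solutions of $S$-unit equations}\label{sec:2}

We write $d$, $r$, $h_K$ and $R_K$ for the degree, unit rank, class number and regulator of $K$, with $R_K=1$ if $r=0$. Let $\p_1,\ldots,\p_t$ be the prime ideals in $S$, and assume throughout that $t>0$. Thus $s:=|S|=r+t+1\ge2$. Let $R_S$ be the $S$-regulator and $P_S$ the largest of the norms $N(\p_i)$. Let $P'_S$ be the third term when these norms are listed in non-increasing order, with $P'_S=1$ if $t\le2$. With $h$ the absolute logarithmic height, put
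$$H=\max(h(\alpha),h(\beta),1),\qquad \cR=\max(h_K,c_1dR_K),$$
where $c_1=0$ for $r=0$, $c_1=1/d$ for $r=1$, and $c_1=29\e\, r!\,r\sqrt{r-1}\log d$ for $r\ge2$. In every case $\cR\ge\max(h_K,R_K)$. Finally, $\log^\ast a=\max(\log a,1)$ and $\log^+a=\max(\log a,0)$.

\begin{thmx}[Gy\H ory \cite{Gy19}, Theorem 1]\label{thm:A}
If $x,y$ is a solution of \eqref{eq:1a}, then
$$\max(h(x),h(y))<c_2\cR^{t+4}\frac{P'_S}{\log^\ast P'_S}\left(1+\frac{\log^\ast\log P_S}{\log^\ast P'_S}\right)R_SH,$$
where $c_2=s^5(16\e)^{3r+4t+7}d^{4r+2t+7}$.
\end{thmx}

Our argument gives a little more.

\begin{thm}\label{thm:1}
If $x,y$ is a solution of \eqref{eq:1a}, then
\begin{equation}\label{eq:main}
\max(h(x),h(y))<c_3\cR^{t+1}(\log^\ast\cR)\frac{P'_S}{\log^\ast P'_S}\left(1+\frac{\log^\ast\log P_S}{\log^\ast P'_S}\right)R_SH,
\end{equation}
where $c_3=9s^24^t(16\e)^{3r+3t+7}d^{3r+2t+7}$.
\end{thm}

Theorem \ref{thm:1} contains Theorem \ref{thm:A}, because $c_2/c_3=s^3(4\e)^td^r/9>1$ and $\log^\ast\cR\le\cR$.

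We now compare the two proofs. Three ideas are taken over from earlier work. The way of discarding two prime ideals, in Step 1 below, is Le Fourn's \cite[Lemma 4.1]{LF}. The use of generators of the ideals $\p_i^{h_K}$, and the gain of a logarithm by omitting one of them, come from \cite{Gy79}, \cite{GY} and \cite{Gy19}. Reduction modulo units by successive minima and rounding is classical; see \cite{BG}, \cite{GY} and, for a recent version based on Voutier's height bound, Nguyen \cite{Ng}. The simplification has two sources.

First, a unit $\varepsilon\ne1$ with $\varepsilon\equiv1\pmod 3$ has height at least $\log(3/2)$, and the units congruent to $1$ form a subgroup of index less than $3^d$. This is only Liouville's inequality, and passing to a congruence subgroup is an old device. But here it supplies every lower bound we need, for heights, for their products and for $R_K$, and it is strong enough to recover the parameter $\cR$.

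Second, we factor one of the numbers $\alpha x$, $1/(\beta y)$, $-\beta y/(\alpha x)$ itself, rather than its $S$-unit part. The exponents at the prime ideals are then simply the valuations of this number, and those of the units are bounded by Cramer's rule. So no theorem on general finitely generated groups is needed. Moreover, the generator to be omitted automatically has exponent zero. Hence a single factorization serves for all places, and the separate treatment of finite and infinite places, and of the three numbers, disappears.

\section{Auxiliary results}\label{sec:3}

For an infinite place $v$ given by $\sigma:K\to\mathbb{C}$ put $|z|_v=|\sigma(z)|^{d_v}$, where $d_v=1$ if $v$ is real and $d_v=2$ otherwise, and put $N(v)=2$. For a finite place $v=\p$ put $|z|_v=N(\p)^{-\ord_\p z}$ and $N(v)=N(\p)$. Then $dh(z)=\sum_v\log^+|z|_v$. We use freely that $h(1/z)=h(z)$, $h(zw)\le h(z)+h(w)$ and $h(1-z)\le h(z)+\log2$.

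Let $v_0,\ldots,v_r$ be the infinite places, and let $\|\cdot\|_1$ be the sum norm on $\R^r$. For $z\in K^\ast$ define
\begin{gather*}
\ell(z)=(\log|z|_{v_1},\ldots,\log|z|_{v_r})\in\R^r,\\
\|z\|=\sum_{v\ne v_0}\bigl|\log|z|_v\bigr|=\|\ell(z)\|_1+\sum_\p|\ord_\p z|\log N(\p).
\end{gather*}
Clearly $\|zw^{\pm1}\|\le\|z\|+\|w\|$. By the product formula, the positive numbers $\log|z|_v$ add up to $dh(z)$ and the negative ones to $-dh(z)$. Leaving out $v_0$ affects at most one of these two sums, so
\begin{equation}\label{eq:norm}
dh(z)\le\|z\|\le2dh(z).
\end{equation}

\begin{lemma}\label{lem:1}
We have $R_K\ge d^{-r}/570$. Further, there are multiplicatively independent units $\varepsilon_1,\ldots,\varepsilon_r$ of $K$ such that $h(\varepsilon_1)\cdots h(\varepsilon_r)\le R_K$ and every $\delta\in K^\ast$ can be written as
$$\delta=\gamma\varepsilon_1^{a_1}\cdots\varepsilon_r^{a_r}\quad\text{with}\quad\|\ell(\gamma)\|_1\le2\cR,\quad a_j\in\Z,\quad|a_j|\le(4d)^d\|\delta\|.$$
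\end{lemma}

\begin{proof}
There is nothing to prove if $r=0$. Let $r\ge1$, and recall that $r+1\le d\le2r+2$. By Dirichlet's theorem, $\Lambda=\ell(\co_K^\ast)$ is a lattice in $\R^r$ of determinant $R_K$. The image $\Lambda'$ of the units $\varepsilon\equiv1\pmod3$ is a sublattice of index $k\le|(\co_K/3\co_K)^\ast|<3^d$. For such a unit $\varepsilon\ne1$,
$$3^d\le|N_{K/\mathbb{Q}}(\varepsilon-1)|\le2^d\e^{dh(\varepsilon)},$$
whence $\|\ell(\varepsilon)\|_1=\|\varepsilon\|\ge d\log(3/2)>2d/5$ by \eqref{eq:norm}.

Let $\lambda_1\le\cdots\le\lambda_r$ and $\lambda'_1\le\cdots\le\lambda'_r$ be the successive minima of $\Lambda$ and $\Lambda'$ for $\|\cdot\|_1$. The unit ball has volume $2^r/r!$, so Minkowski's theorem \cite[Chapter VIII, Theorem V]{Ca} gives
\begin{equation}\label{eq:mink}
\lambda_1\cdots\lambda_r\le r!R_K,\qquad\lambda'_1\cdots\lambda'_r\le3^dr!R_K.
\end{equation}
The function $3^u/u^r$ increases for $u\ge r$, and $(a/r)^r\le\e^{a/\e}$ for $a>0$. Hence
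$$3^d\Bigl(\frac5{2d}\Bigr)^r\le9\Bigl(\frac{45}{4(r+1)}\Bigr)^r\le9\e^{45/(4\e)}<570.$$
Since each $\lambda'_j$ exceeds $2d/5$, we obtain
\begin{equation}\label{eq:key}
1\le\frac{5\lambda'_r}{2d}\le\prod_{j=1}^r\frac{5\lambda'_j}{2d}\le570\,r!R_K.
\end{equation}
As $r!\le d^r$, this proves the lower bound for $R_K$. We claim that also
\begin{equation}\label{eq:minima}
\lambda_1\ge4^{-d},\qquad\lambda_1+\cdots+\lambda_r\le4\cR.
\end{equation}
Indeed, $k\Lambda\subseteq\Lambda'$ and $d\ge2$ give $\lambda_1\ge\frac45\cdot3^{-d}\ge4^{-d}$. For $r=1$ we have $\lambda_1\le R_K\le\cR$. For $r\ge2$, \eqref{eq:key} gives $\lambda_1+\cdots+\lambda_r\le r\lambda'_r\le228\,r\,r!\,dR_K\le4c_1dR_K$.

Choose units $\varepsilon_j$ with linearly independent $\ell(\varepsilon_j)$ and $\|\varepsilon_j\|=\lambda_j$. By \eqref{eq:norm} and \eqref{eq:mink}, the product of their heights is at most $d^{-r}r!R_K\le R_K$. Given $\delta$, write $\ell(\delta)=\sum_j\rho_j\ell(\varepsilon_j)$ with real $\rho_j$. Let $a_j$ be an integer nearest to $\rho_j$, and put $\gamma=\delta\prod_j\varepsilon_j^{-a_j}$. Then $\|\ell(\gamma)\|_1\le\frac12\sum_j\lambda_j\le2\cR$. The determinant of the $\ell(\varepsilon_j)$ is at least $R_K$ in absolute value, and no determinant exceeds the product of the sum norms of its columns. So Cramer's rule, \eqref{eq:mink} and \eqref{eq:minima} yield
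$$|a_j|\le2|\rho_j|\le\frac{2\|\delta\|}{R_K}\prod_{i\ne j}\lambda_i\le\frac{2\,r!}{\lambda_j}\|\delta\|\le(4d)^d\|\delta\|.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:2}
Each ideal $\p_i^{h_K}$ has a generator $\pi_i$ with $\|\pi_i\|\le4\cR\log N(\p_i)$. Moreover, $R_K\prod_{i=1}^t\log N(\p_i)\le R_S$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:1}, applied to any generator, gives a generator $\pi_i$ with $\|\pi_i\|\le2\cR+h_K\log N(\p_i)$, and $2<3\log2$. Next, $\co_S^\ast/\co_K^\ast$ embeds in $\Z^t$, so a fundamental system of units extends to a fundamental system of $S$-units. For this system and the places in $S\setminus\{v_0\}$, the matrix defining $R_S$ is block triangular. Thus $R_S$ is a positive integer multiple of $R_K\prod_i\log N(\p_i)$.
\end{proof}

The only deep result we use is the following standard form of the estimates of Matveev \cite{Mat} and Yu \cite{Yu}.

\begin{proposition}[{\cite[Theorem 3.2.8]{EG}}]\label{prop:3}
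Let $n\ge2$ and $\alpha_1,\ldots,\alpha_n\in K^\ast$, where none of $\alpha_1,\ldots,\alpha_{n-1}$ is a root of unity. Let $b_1,\ldots,b_{n-1}$ be integers with $\xi:=\alpha_1^{b_1}\cdots\alpha_{n-1}^{b_{n-1}}\alpha_n\ne1$. Suppose that
\begin{gather*}
\Theta\ge h(\alpha_1)\cdots h(\alpha_{n-1}),\qquad H_0\ge\max(h(\alpha_n),1),\\
B\ge\max\bigl(|b_1|,\ldots,|b_{n-1}|,\,2\e(3d)^{2n}\Theta H_0\bigr).
\end{gather*}
Then, at every place $v$ of $K$,
$$-\log|1-\xi|_v<c_4(n)\frac{N(v)}{\log N(v)}\Theta H_0\log^\ast\Bigl(\frac{BN(v)}{H_0}\Bigr),$$
where $c_4(n)=12(16\e d)^{3n+2}(\log^\ast d)^2$.
\end{proposition}

In \cite{EG} the numbers $\Theta$ and $H_0$ take their least admissible values. Larger values are allowed because $u\log^\ast(a/u)$ is non-decreasing in $u>0$.

\section{Proof of the theorem}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $x,y$ be a solution of \eqref{eq:1a}. Let $S'$ be obtained from $S$ by removing $\min(t,2)$ prime ideals of largest norm.

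\smallskip
\emph{Step 1. Discarding two prime ideals.} The numbers
$$z_1=\alpha x,\qquad z_2=\frac1{\beta y},\qquad z_3=-\frac{\beta y}{\alpha x}$$
satisfy $z_{m+1}=1/(1-z_m)$, with indices taken modulo $3$. So their heights differ by at most $\log2$. At a finite place $v$, the inequality $|z_m|_v>1$ forces $|z_{m+1}|_v<1$, so it holds for at most one $m$. Since $|S\setminus S'|\le2$, we can choose $z=z_m$ such that $|z_{m+1}|_v\le1$ for all $v\in S\setminus S'$. Then
\begin{equation}\label{eq:xy}
\max(h(x),h(y))\le h(z)+2H.
\end{equation}
Both $z$ and $z_{m+1}$ are $S$-units multiplied by numbers of height at most $2H$. Therefore
\begin{equation}\label{eq:outside}
\sum_{v\notin S}\bigl|\log|z|_v\bigr|\le4dH,
\end{equation}
and the places outside $S'$ contribute at most $2dH$ to $dh(z_{m+1})$. As $h(z)\le h(z_{m+1})+\log2$, it follows that
\begin{equation}\label{eq:runge}
dh(z)\le\sum_{v\in S'}\log^+\frac1{|1-z|_v}+3dH.
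\end{equation}

\emph{Step 2. Factoring $z^{h_K}$.} Take $\varepsilon_j$ and $\pi_i$ from Lemmas \ref{lem:1} and \ref{lem:2}. Put $u_i=\ord_{\p_i}z$ and $\delta=z^{h_K}\prod_i\pi_i^{-u_i}$. Since $\sum_i|u_i|\log N(\p_i)\le\|z\|\le2dh(z)$, we have
$$|u_i|\le3dh(z),\qquad\|\delta\|\le(h_K+4\cR)\|z\|\le10d\cR h(z).$$
Lemma \ref{lem:1}, together with $d\le2s-2$, now gives
\begin{equation}\label{eq:factor}
z^{h_K}=\varepsilon_1^{a_1}\cdots\varepsilon_r^{a_r}\pi_1^{u_1}\cdots\pi_t^{u_t}\gamma,\qquad|a_j|,|u_i|\le B:=(4d)^{2s}\cR h(z),
\end{equation}
with $\|\ell(\gamma)\|_1\le2\cR$. The number $\gamma$ has order $0$ at each $\p_i$, and the same order as $z^{h_K}$ at every other prime ideal. Hence $\|\gamma\|\le2\cR+4dh_KH$ by \eqref{eq:outside}, and so
$$h(\gamma)\le H_0:=6\cR H.$$

\emph{Step 3. Applying Proposition \ref{prop:3}.} Put $X=h(z)/H$, $C=c_4(s)$ and
\begin{gather*}
\theta=R_K\prod_{i=1}^t\frac{4\cR\log N(\p_i)}d,\qquad W=\frac{P'_S}{(\log^\ast P'_S)^2},\\
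A=31sCW\cR\theta,\qquad D=(4d)^{2s}P'_S.
\end{gather*}
We have $W\ge1$. Also $\theta\ge d^{-r-t}/570$ by Lemma \ref{lem:1}, so $C\theta\ge4$. We shall show that
\begin{equation}\label{eq:X}
X\le2A\log(AD).
\end{equation}
We may assume $X>A$. In particular $h(z)>0$, so $z^{h_K}\ne1$.

Let $v\in S'$ satisfy $|1-z|_v<1$. If $v$ is one of the $\p_i$, then $|z|_v=1$, so $u_i=0$ and we delete this $\pi_i$ from \eqref{eq:factor}. This happens only when $t\ge3$, so at least one $\pi_i$ always remains. By \eqref{eq:norm} and Lemmas \ref{lem:1} and \ref{lem:2}, the product of the heights of the $\varepsilon_j$ and the remaining $\pi_i$ is at most
$$\Theta:=d\theta/\log N(v).$$
This holds for infinite $v$ too, since then $\log N(v)<1$. From $12\e\Theta\le48d\theta\le A<X$ we get $B\ge2\e(3d)^{2s}\Theta H_0$. Thus Proposition \ref{prop:3} applies to \eqref{eq:factor}, with $\alpha_n=\gamma$ and $2\le n\le s$.

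The function $u/(\log u)^2$ is less than $5$ on $[2,\e^2]$ and increases for $u\ge\e^2$. Since $N(v)\le\max(2,P'_S)$, we have $N(v)/(\log N(v))^2\le5W$ and $BN(v)/H_0\le DX$. Hence
$$-\log|1-z^{h_K}|_v\le30dCW\cR\theta H\log(DX).$$
Further, $|1-z|_v<1$ implies that $|1+z+\cdots+z^{h_K-1}|_v$ is at most $1$ for finite $v$, and at most $2^{d_vh_K}$ for infinite $v$. Summing over the places $v$ under consideration, we obtain
$$\sum_{v\in S'}\log^+\frac1{|1-z|_v}\le30sdCW\cR\theta H\log(DX)+dh_K.$$
By \eqref{eq:runge} and $C\theta\ge4$, therefore,
$$X\le30sCW\cR\theta\log(DX)+4\cR\le A\log(DX)\le A\log(AD)+X/2,$$
where the last step uses $\log u\le u/2$ for $u=X/A$. This proves \eqref{eq:X}.

\smallskip
\emph{Step 4. The constant.} Put $L=\log^\ast P'_S+\log^\ast\log P_S$, so that $L\ge2$. We have $W\le P'_S$ and $\theta\le4^t\cR^{t+1}(\log P_S)^t$. Also $31C\le(16\e d)^{3s+4}$ and $s4^t(4d)^{2s}\le(16\e d)^{2s}$. As $s\ge2$, these give
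$$AD\le(16\e d)^{7s}\cR^{2s}(P'_S)^2(\log P_S)^t.$$
Since $\log(16\e d)\le5\log^\ast d$, we get
$$\log(AD)\le35s\log^\ast d+2s\log\cR+sL\le20sL(\log^\ast d)(\log^\ast\cR).$$
Now \eqref{eq:xy}, \eqref{eq:X} and the bound $\theta\le(4\cR/d)^tR_S$ from Lemma \ref{lem:2} yield
\begin{align*}
\max(h(x),h(y))&\le41sAL(\log^\ast d)(\log^\ast\cR)H\\
&\le41\cdot372\,s^2\Bigl(\frac4d\Bigr)^t(16\e d)^{3s+2}(\log^\ast d)^3\cR^{t+1}(\log^\ast\cR)\,WL\,R_SH.
\end{align*}
Here $41\cdot372<9(16\e)^2$, $(\log^\ast d)^3\le d^2$, $3s+2=3r+3t+5$ and
$$WL=\frac{P'_S}{\log^\ast P'_S}\left(1+\frac{\log^\ast\log P_S}{\log^\ast P'_S}\right).$$
This gives \eqref{eq:main}.
\end{proof}

\end{document}
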